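\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\xl}{\bm{x}}
\newcommand{\For}{\operatorname{For}}
\newcommand{\IN}{\operatorname{IN}}
\newcommand{\LTer}{\operatorname{LTer}}
\newcommand{\ct}{\operatorname{ev}_0}
\newcommand{\forest}[1]{\mathfrak{P}_{#1}}
\newcommand{\grove}[1]{\widetilde{\mathfrak{P}}_{#1}}
\newcommand{\ext}[1]{\hat{\mathsf{G}}_{#1}}
\newcommand{\tope}[1]{\mathsf{T}_{#1}}
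\newcommand{\rope}[1]{\mathsf{R}_{#1}}
\newcommand{\fl}[1]{\mathrm{Fl}_{#1}}
\newcommand{\qfl}{\mathrm{QFl}}
\newcommand{\cell}[1]{\mathring{X}(#1)}

\title{Grove polynomials and summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nadeau, Spink and Tewari proved that grove polynomials are $K$-theoretically dual to the cells of the quasisymmetric flag variety. We give a short proof of this theorem, whose main step is a summation by parts over the roots of an indexed forest. As a by-product, forest polynomials expand into grove polynomials with alternating signs, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

The coefficients of a polynomial in the basis of Grothendieck polynomials \cite{LS82} have two descriptions. Algebraically, they are read off by composites of Demazure operators. Geometrically, they are Euler characteristics over the Schubert cells of the flag variety, each cell being represented by the ideal sheaf of its boundary \cite{Br05}.

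Nadeau, Spink and Tewari \cite{Grove} found a quasisymmetric counterpart, with indexed forests $F$ in place of permutations. Their \emph{grove polynomials} $\grove{F}$ depend on a parameter $\beta$ and count set-valued labelings of $F$. They include the forest polynomials $\forest{F}$ of \cite{NT24} and the multi-fundamental polynomials of \cite{LaPy07}. Operators $\ext{F}$ called \emph{grove extractors} replace the Demazure composites, and the cells $\cell{F}$ of the quasisymmetric flag variety $\qfl_n$ \cite{BGNST} replace the Schubert cells. The main theorem of \cite{Grove}, Theorem 5.4 there, says that at $\beta=-1$
\begin{equation}\label{eq:introgeom}
\chi\bigl(f\cdot[\cO_{\cell{F}}]\bigr)=\ct\ext{F}f
\qquad\text{and}\qquad
\chi\bigl(\grove{G}\cdot[\cO_{\cell{F}}]\bigr)=\delta_{F,G},
\end{equation}
where $\ct$ takes the constant term. Most of the work lies in the identity
\begin{equation}\label{eq:introdual}
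\ct\ext{F}\grove{G}=\delta_{F,G},
\end{equation}
valid for all $\beta$ \cite[Theorem 4.1]{Grove}. Its proof begins with a bijective computation of $\ext{F}$'s elementary factors on $\grove{G}$. Each factor produces an unwanted second term. These terms are then shown to contribute nothing, by means of a calculus of marked nested forests, a straightening algorithm, and an induction with three cases.

In this paper we prove \eqref{eq:introgeom} and \eqref{eq:introdual} without ever computing the action of an operator on a grove polynomial. We show directly that every polynomial $f$ satisfies
\begin{equation}\label{eq:introexp}
f=\sum_F(\ct\ext{F}f)\,\grove{F}.
\end{equation}
The point is to work at the roots of a forest, where \cite{Grove} works at the leaves. Adding a root gives a two-term recursion for the extractors. Removing a root gives a two-term recursion for the labelings. The two recursions are adjoint, so \eqref{eq:introexp} follows by summation by parts. Taking $f=\grove{G}$ and using linear independence gives \eqref{eq:introdual}. The basis theorem \cite[Theorem 4.6]{Grove}, which needed a further argument there, is \eqref{eq:introexp} itself. We use only definitions from \cite{Grove}. Its operator characterization of $\grove{F}$ and its positivity theorems are neither needed nor reproved.

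The closest precedent for our method is \cite[Section 2]{Revisited}, where an expansion formula is derived from a telescoping identity and duality is then deduced using a code. We borrow that order of argument. The framework of \cite{Revisited} concerns monoid representations by homogeneous operators, and covers forest polynomials. Grove extractors lie outside it, since they are inhomogeneous and the operator used at a node depends on the position of that node. Our geometric step is the same induction along $\PP^1$-bundles as in \cite[Section 5]{Grove}, with the pushforward computed by hand. For a different approach to grove polynomials, through lattice paths, see Lee \cite{Lee}.

Finally, the recursion for the extractors shows in a few lines that
\[
\forest{G}=\sum_{|F|\ge|G|}(-\beta)^{|F|-|G|}\,b^F_G\,\grove{F}\quad\text{with }b^F_G\in\ZZ_{\ge0},
\]
a sign pattern left open in \cite[Remark 4.10]{Grove}.

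\section{Background}

The parameter $\beta$ may be an integer or an indeterminate. Polynomials lie in $\ZZ[\beta][x_1,x_2,\ldots]$, and degrees and constant terms refer to the $x$ variables. The notation follows \cite{Grove}.

\subsection{Indexed forests}
An \emph{indexed forest} is a sequence $F=(F_1,F_2,\ldots)$ of plane binary trees, only finitely many of which differ from the one-leaf tree $\ast$. Its leaves are numbered $1,2,\ldots$ from left to right. Let $\For$ be the set of indexed forests, with $\emptyset=(\ast,\ast,\ldots)$, and let $\For_n$ consist of those in which every leaf of a nontrivial tree is at most $n$. The set of internal nodes is $\IN(F)$, and $|F|$ is its size. An internal node $v$ has children $v_L$ and $v_R$, and $\rho(v)$ is the number of the leftmost leaf below it.

A node is \emph{terminal} if both its children are leaves. We write $i\in\LTer(F)$ if the leaves $i,i+1$ are the children of a terminal node. \emph{Trimming} that node, that is, turning it into a leaf, gives the forest $F/i$.

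At the other end, $j\cdot F$ is the forest obtained by making $F_j$ and $F_{j+1}$ the left and right subtrees of a new root. The map $F\mapsto j\cdot F$ is a bijection from $\For$ onto the set of forests whose $j$th tree is nontrivial. We abbreviate $i_1\cdot(i_2\cdots(i_k\cdot\emptyset))$ to $i_1\cdots i_k$. Put $\epsilon_j(F)=0$ if $F_j=\ast$, and $\epsilon_j(F)=1$ otherwise.

\subsection{Grove polynomials}
\begin{defn}
A \emph{labeling} $\kappa$ of $F$ assigns a nonempty finite set of positive integers to each internal node $v$ so that
\[
\max\kappa(v)\le\min\kappa(v_L)\qquad\text{and}\qquad\max\kappa(v)<\min\kappa(v_R),
\]
where $\kappa(\ell)=\{\ell\}$ for a leaf $\ell$. The \emph{grove polynomial} is
\[
\grove{F}=\sum_\kappa\ \prod_{v\in\IN(F)}\Bigl(\beta^{|\kappa(v)|-1}\prod_{a\in\kappa(v)}x_a\Bigr),
\]
summed over all labelings of $F$. Its value at $\beta=0$ is the \emph{forest polynomial} $\forest{F}$.
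\end{defn}

Following left children down to a leaf shows that $\max\kappa(v)\le\rho(v)$.

\subsection{Grove extractors}
Let
\[
\rope{i}f=f(x_1,\ldots,x_{i-1},0,x_i,x_{i+1},\ldots)
\qquad\text{and}\qquad
\tope{i}f=\frac{\rope{i+1}f-\rope{i}f}{x_i}.
\]

\begin{defn}\label{def:ext}
The \emph{grove extractor} $\ext{F}$ is the identity if $F=\emptyset$. Otherwise choose $i\in\LTer(F)$, let $v$ be the corresponding terminal node, and set
\[
\ext{F}=\begin{cases}\ext{F/i}\,(1+\beta x_i)\,\tope{i}&\text{if $v$ is a right child,}\\ \ext{F/i}\,\tope{i}&\text{otherwise.}\end{cases}
\]
\end{defn}

Think of the variables as sitting on the leaves of the current forest. Trimming $v$ replaces the variables $y,z$ of its children by one variable $u$, through
\[
g(y,z)\mapsto\frac{g(u,0)-g(0,u)}{u},
\]
and multiplies by $1+\beta u$ if $v$ is a right child. All other variables are treated as scalars. Distinct terminal nodes involve disjoint variables, so the order of trimming does not matter. At the end, $x_j$ sits on the root of $F_j$.

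In $j\cdot F$ the new root is trimmed last, and it contributes $\tope{j}$. Every other internal node acts as it does in $F$, except that the root of $F_{j+1}$, if internal, has become a right child. Hence
\begin{equation}\label{eq:join}
\ext{j\cdot F}=\tope{j}\,(1+\beta x_{j+1})^{\epsilon_{j+1}(F)}\,\ext{F}.
\end{equation}

\section{Grove expansions}

The combinatorial half of the duality is the following statement.

\begin{thm}\label{thm:expansion}
For every polynomial $f$ there is a finite expansion
\begin{equation}\label{eq:expansion}
f=\sum_{F\in\For}(\ct\ext{F}f)\,\grove{F}.
\end{equation}
The grove polynomials form a $\ZZ[\beta]$-basis of the polynomial ring, and $\ct\ext{F}\grove{G}=\delta_{F,G}$ for all $F,G\in\For$.
\end{thm}

\subsection{Finiteness and independence}
We use the code of a forest, as in \cite{QDD,NT24}. Put $\xl^F=\prod_{v\in\IN(F)}x_{\rho(v)}=x_1^{c_1}x_2^{c_2}\cdots$. Read the trees of $F$ in turn, each in preorder, writing $\wedge$ for an internal node and $\ast$ for a leaf. The resulting word is ${\wedge^{c_1}}{\ast}\,{\wedge^{c_2}}{\ast}\cdots$. This is $F$ in Polish notation, so $\xl^F$ determines $F$.

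\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item For fixed $f$, only finitely many $F$ have $\ext{F}f\ne0$.
\item The $\grove{F}$ are linearly independent over $\ZZ[\beta]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f$ have degree $d$ in $x_1,\ldots,x_n$, and suppose $\ext{F}f\neq0$. Then $\rho\le n$ on $\IN(F)$, since otherwise we could begin by trimming at some $i>n$, and $\tope{i}f=0$. Distinct right children have distinct values of $\rho$, so at most $n$ internal nodes are right children. Trimming these does not raise the degree, and trimming any other node lowers it. Thus $\xl^F$ is a monomial in $x_1,\ldots,x_n$ of degree at most $n+d$, which leaves finitely many $F$.

(2) The labeling $\kappa(v)=\{\rho(v)\}$ contributes $\xl^F$ to $\grove{F}$. Since $\max\kappa(v)\le\rho(v)$, any other labeling gives a monomial of larger degree, or of the same degree and smaller sum of indices. So $\xl^F$ is a leading monomial with coefficient $1$, and these monomials are distinct.
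\end{proof}

\subsection{Two recursions}
Fix a polynomial $f$. For $F\in\For$ and $j\ge1$, let
\[
w_j(F)=(1+\beta x_1)^{\epsilon_j(F)}
\qquad\text{and}\qquad
A_j(F)=(\ext{F}f)(\underbrace{0,\ldots,0}_{j-1},x_1,0,0,\ldots).
\]
For $j\ge0$, let $B_j(F)$ be the part of $\grove{F}$ coming from the labelings in which no internal node outside $F_1,\ldots,F_j$ has $1$ in its label.

\begin{lem}\label{lem:recursions}
For $F\in\For$ and $j\ge1$,
\begin{align}
A_j(F)&=w_{j+1}(F)\,A_{j+1}(F)+x_1A_j(j\cdot F),\label{eq:A}\\
B_j(F)&=w_j(F)\,B_{j-1}(F)+x_1B_j(F').\label{eq:B}
\end{align}
In \eqref{eq:B} the forest $F'$ is defined by $F=j\cdot F'$, and the last term is omitted if $F_j=\ast$.
\end{lem}

\begin{proof}
Apply \eqref{eq:join} to $f$, and substitute $x_1$ for the $j$th variable and $0$ for the others. By the definition of $\tope{j}$ we get
\[
A_j(j\cdot F)=\frac{A_j(F)-w_{j+1}(F)A_{j+1}(F)}{x_1},
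\]
which is \eqref{eq:A}.

If $F_j=\ast$, then \eqref{eq:B} says $B_j(F)=B_{j-1}(F)$, which is clear. Otherwise, sort the labelings counted by $B_j(F)$ according to the label of the root $r$ of $F_j$.
\begin{itemize}
\item Suppose $\kappa(r)=\{1\}$. The only condition that $r$ imposes is that $1$ does not occur in its right subtree, which is $F'_{j+1}$. Deleting $r$ is therefore a bijection onto the labelings counted by $B_j(F')$. This case contributes $x_1B_j(F')$.
\item Suppose $\max\kappa(r)\ge2$. Then $1$ does not occur below $r$. As $r$ has no parent, $1$ may be freely included in $\kappa(r)$ or left out. The labelings that leave it out are exactly those counted by $B_{j-1}(F)$. This case contributes $(1+\beta x_1)B_{j-1}(F)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:expansion}}
We prove \eqref{eq:expansion} for polynomials in $x_1,\ldots,x_n$ by induction on $n$. It holds for constants, which are killed by $\ext{F}$ for $F\neq\emptyset$. For $n\ge1$ we may assume by linearity that $f=x_1^a\,h(x_2,\ldots,x_n)$, where $h$ is a polynomial in $n-1$ variables. For $j\ge0$ put
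\[
S_j=\sum_Fw_{j+1}(F)\,A_{j+1}(F)\,B_j(F).
\]
This sum and those below are finite by Lemma~\ref{lem:basic}(1).

Let $j\ge1$. Expanding $\sum_FA_j(F)B_j(F)$ once by \eqref{eq:A} and once by \eqref{eq:B} gives
\[
S_j+x_1\sum_FA_j(j\cdot F)\,B_j(F)=S_{j-1}+x_1\sum_{F'}A_j(j\cdot F')\,B_j(F').
\]
The two sums, both taken over all of $\For$, cancel. Hence $S_j$ does not depend on $j$.

Consider $j=0$. If $F_1\ne\ast$, its root must be labeled $\{1\}$, so $B_0(F)=0$. If $F=(\ast,G_1,G_2,\ldots)$ with $G\in\For$, then
\[
w_1(F)=1,\qquad A_1(F)=x_1^a\,\ct\ext{G}h,\qquad B_0(F)=\grove{G}(x_2,x_3,\ldots).
\]
By the induction hypothesis for $h$,
\[
S_0=x_1^a\sum_G(\ct\ext{G}h)\,\grove{G}(x_2,x_3,\ldots)=f.
\]

Now take $j$ large. Each of the finitely many $F$ with $\ext{F}f\ne0$ then has
\[
w_{j+1}(F)=1,\qquad A_{j+1}(F)=\ct\ext{F}f,\qquad B_j(F)=\grove{F}.
\]
So $S_j$ is the right side of \eqref{eq:expansion}, and \eqref{eq:expansion} follows.

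By \eqref{eq:expansion} and Lemma~\ref{lem:basic}(2), the grove polynomials are a basis. Taking $f=\grove{G}$ and comparing coefficients gives $\ct\ext{F}\grove{G}=\delta_{F,G}$.\qed

\begin{eg}
For $f=x_2$ four forests contribute. The last three rows below list the summands of $S_0$, $S_1$ and $S_2$, and each of them adds up to $x_2$.
\[
\begin{array}{c|cccc}
F&\emptyset&1&2&1\cdot2\\ \hline
\ext{F}f&x_2&-1&1&-\beta\\ \hline
S_0&0&0&x_2&0\\
S_1&x_1&-x_1&(1+\beta x_1)x_2&-\beta x_1x_2\\
S_2&0&-x_1&x_1+x_2+\beta x_1x_2&-\beta x_1x_2
\end{array}
\]
The last row is the expansion $x_2=-\grove{1}+\grove{2}-\beta\,\grove{1\cdot2}$.
\end{eg}

\section{$K$-theory}

We now specialize to $\beta=-1$. Let $\fl{m}$ be the variety of complete flags $V_\bullet$ in $\CC^m$, and let $\cL_k$ be the line bundle with fiber $V_k/V_{k-1}$. A polynomial defines a $K$-theory class on $\fl{m}$, and on any subvariety, by setting $x_k=1-[\cL_k]$ for $k\le m$ and $x_k=0$ for $k>m$.

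We recall how the cells are built in \cite{BGNST} and \cite[Section 5]{Grove}. Let $1\le i<m$, and identify $\CC^{m-1}$ with the span of the standard basis vectors of $\CC^m$ other than $e_i$. For a smooth closed subvariety $Z\subset\fl{m-1}$, let $\PP_iZ\subset\fl{m}$ consist of the flags $W_\bullet$ such that, for some $V_\bullet\in Z$,
\[
W_k=V_k\quad(k<i),\qquad W_k=V_{k-1}\oplus\CC e_i\quad(k>i).
\]
The space $W_i$ varies freely between $V_{i-1}$ and $V_i\oplus\CC e_i$. So $W_\bullet\mapsto V_\bullet$ is the $\PP^1$-bundle $q\colon\PP_iZ\to Z$ of lines in $\cL_i\oplus\cO$. It has two disjoint sections
\[
D^-=\{W_i=V_{i-1}\oplus\CC e_i\}\qquad\text{and}\qquad D^+=\{W_i=V_i\},
\]
the images of $Z$ under the Bergeron--Sottile maps $\Psi_i^-$ and $\Psi_i^+$ \cite{BS98}.

\begin{defn}
For $F\in\For_n$ define $\cell{F}\subset X(F)\subset\fl{n}$ as follows. If $F=\emptyset$, both consist of the standard flag. Otherwise choose $i\in\LTer(F)$, so that $F/i\in\For_{n-1}$, and set
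\[
X(F)=\PP_iX(F/i),\qquad\cell{F}=q^{-1}\bigl(\cell{F/i}\bigr)\setminus D.
\]
Here $D=D^+$ if the trimmed node is a right child, and $D=D^-$ otherwise. The union of the $X(F)$ is $\qfl_n$.
\end{defn}

Our argument applies to any sequence of choices of $i$. By induction, $X(F)$ is smooth and projective, and the boundary $\partial X(F)=X(F)\setminus\cell{F}$ is a reduced divisor satisfying
\begin{equation}\label{eq:boundary}
\partial X(F)=q^*\partial X(F/i)+D.
\end{equation}
As for Schubert cells, the class of the cell is
\[
[\cO_{\cell{F}}]=[\cO_{X(F)}]-[\cO_{\partial X(F)}]=[\cO_{X(F)}(-\partial X(F))].
\]
By \eqref{eq:boundary} it equals $q^*[\cO_{\cell{F/i}}]\cdot(1-[\cO_D])$, so it is the class obtained by inclusion--exclusion in \cite{Grove}.

\begin{lem}\label{lem:push}
For $f\in\ZZ[x_1,\ldots,x_m]$ and $q\colon\PP_iZ\to Z$ as above, we have in $K^\bullet(Z)$
\[
q_*\bigl(f\cdot[\cO(-D^-)]\bigr)=\tope{i}f,\qquad q_*\bigl(f\cdot[\cO(-D^+)]\bigr)=(1-x_i)\,\tope{i}f.
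\]
\end{lem}

\begin{proof}
Write $z_k=q^*x_k$. On $\PP_iZ$ we have $x_k=z_k$ for $k<i$ and $x_k=z_{k-1}$ for $k>i+1$. The exact sequence
\[
0\to\cL_i\to q^*\cL_i\oplus\cO\to\cL_{i+1}\to0
\]
gives $x_i+x_{i+1}=z_i$. The component $\cL_i\to\cO$ has zero scheme $D^+$, so $\cO(-D^+)\cong\cL_i$ and $x_i=[\cO_{D^+}]$. Since $\cL_{i+1}$ is trivial on $D^+$, we get $x_ix_{i+1}=0$. Hence $x_i^a=x_iz_i^{a-1}$ and $x_{i+1}^a=z_i^a-x_iz_i^{a-1}$ for $a\ge1$. Checking on monomials, we find
\[
f=q^*(\rope{i}f)+x_i\,q^*(\tope{i}f).
\]

Now multiply by $[\cO(-D^\pm)]$ and apply the projection formula. As $D^\pm$ are sections, $q_*[\cO_{D^\pm}]=1=q_*[\cO]$. So $q_*[\cO(-D^\pm)]=0$, and the first term drops out. For the second term, $x_i\,[\cO(-D^-)]=[\cO_{D^+}]$ because the sections are disjoint, and this pushes forward to $1$. Likewise $x_i\,[\cO(-D^+)]=x_i(1-x_i)=[\cO_{D^+}](1-z_i)$ pushes forward to $1-x_i$.
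\end{proof}

\begin{thm}\label{thm:main}
Let $\beta=-1$ and $F\in\For_n$. For every polynomial $f$ and every $G\in\For$,
\[
\chi_{\qfl_n}\bigl(f\cdot[\cO_{\cell{F}}]\bigr)=\ct\ext{F}f
\qquad\text{and}\qquad
\chi_{\qfl_n}\bigl(\grove{G}\cdot[\cO_{\cell{F}}]\bigr)=\delta_{F,G}.
\]
\end{thm}

\begin{proof}
Neither side of the first formula changes if the variables beyond $x_n$ are set to $0$, so assume $f\in\ZZ[x_1,\ldots,x_n]$. We induct on $|F|$. If $F=\emptyset$, then $X(F)$ is a point and both sides are $\ct f$. Otherwise \eqref{eq:boundary} and the projection formula give
\[
\chi\bigl(f\cdot[\cO_{\cell{F}}]\bigr)=\chi\bigl(q_*(f\cdot[\cO(-D)])\cdot[\cO_{\cell{F/i}}]\bigr).
\]
By Lemma~\ref{lem:push}, the pushforward is $(1-x_i)\tope{i}f$ if the trimmed node is a right child, and $\tope{i}f$ otherwise. This is the recursion of Definition~\ref{def:ext}, so the first formula follows. The second follows from the first and Theorem~\ref{thm:expansion}.
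\end{proof}

\begin{rem}
As in \cite{Grove}, the expression $\ct\ext{F}f$ presupposes that the class $f\in K^\bullet(\qfl_n)$ is written as a polynomial. In topological $K$-theory every class can be so written. Indeed, the classes $c_1(\cL_k)$ generate the ring $H^\bullet(\qfl_n;\ZZ)$ \cite[Theorem A]{BGNST}, so the Atiyah--Hirzebruch spectral sequence degenerates and the $x_k$ generate $K^\bullet(\qfl_n)$.
\end{rem}

\section{Forest polynomials in the grove basis}

We return to arbitrary $\beta$ and record one more consequence of \eqref{eq:join}. It plays no part in the proofs above.

\begin{cor}
For every $G\in\For$ there are nonnegative integers $b^F_G$, independent of $\beta$, such that
\[
\forest{G}=\sum_{|F|\ge|G|}(-\beta)^{|F|-|G|}\,b^F_G\,\grove{F}.
\]
\end{cor}

\begin{proof}
We have $\tope{j}(1+\beta x_{j+1})=\tope{j}-\beta\rope{j}$. By \eqref{eq:join}, $\ext{F}$ is therefore a product of $|F|$ operators, each of the form $\tope{j}$ or $\tope{j}-\beta\rope{j}$. Multiplying out gives a sum of terms $(-\beta)^{|F|-k}W$, where $W$ is a word in the $\tope{}$'s and $\rope{}$'s containing $k$ of the $\tope{}$'s. Direct substitution verifies the known relations (see \cite{QDD,Geometry})
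\[
\tope{i}\rope{j}=\begin{cases}\rope{j}\tope{i+1}&j\le i,\\ \rope{i}\tope{i+1}+\rope{i+1}\tope{i}&j=i+1,\\ \rope{j-1}\tope{i}&j\ge i+2.\end{cases}
\]
Use them to move every $\rope{}$ to the left, where $\ct\rope{j}=\ct$. This writes $\ct W$ as a sum of functionals $\ct\tope{i_1}\cdots\tope{i_k}$. By \eqref{eq:join} and Theorem~\ref{thm:expansion} at $\beta=0$, such a functional takes the value $1$ on $\forest{G}$ if $G=i_1\cdots i_k$, and $0$ otherwise. So only $k=|G|$ contributes, and $\ct\ext{F}\forest{G}$ is a nonnegative integer multiple of $(-\beta)^{|F|-|G|}$, vanishing if $|F|<|G|$. Now apply \eqref{eq:expansion}.
\end{proof}

\end{document}
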